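# A short proof that large mean curvature obstructs NNSC cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bo and Shi proved that, for $3\le n\le 7$, two sets of Bartnik data on $S^{n-1}$ admit no cobordism of nonnegative scalar curvature once the second mean curvature is large enough. We deduce this directly from the Schoen–Yau theorem that $T^n\#N$ has no metric of positive scalar curvature. The deduction consists of two lemmas, both resting on a one-dimensional Cauchy–Schwarz inequality. It uses no parabolic equation, no corner-smoothing theorem and no notion of mass.

## 1. Introduction

All manifolds and metrics are smooth. Let $(\Sigma_i,\gamma_i)$, $i=1,2$, be closed Riemannian $(n-1)$-manifolds, and let $H_i\in C^\infty(\Sigma_i)$. An *NNSC cobordism* from $(\Sigma_1,\gamma_1,H_1)$ to $(\Sigma_2,\gamma_2,H_2)$ is a compact Riemannian $n$-manifold $\Omega$ such that:

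- its scalar curvature satisfies $R\ge0$;
- its boundary is $(\Sigma_1,\gamma_1)\sqcup(\Sigma_2,\gamma_2)$;
- its mean curvature for the outward normal is $-H_1$ on $\Sigma_1$ and $H_2$ on $\Sigma_2$.

The boundary of the Euclidean unit ball has outward mean curvature $n-1$.

**Theorem A** (Bo–Shi [BS, Theorem 1.3]). *Let $3\le n\le7$, let $\gamma_1,\gamma_2$ be metrics on $S^{n-1}$, and let $H_1\in C^\infty(S^{n-1})$. There is a constant $\Lambda=\Lambda(n,\gamma_1,\gamma_2,\max|H_1|)>0$ such that, if $H_2\ge\Lambda$, there is no NNSC cobordism from $(S^{n-1},\gamma_1,H_1)$ to $(S^{n-1},\gamma_2,H_2)$.*

Bo and Shi assume that $H_1>0$ and that $\Omega$ is orientable. We need neither assumption.

### Known proofs

The proof in [BS] makes both boundary metrics round by solving Bartnik's quasi-spherical parabolic equation. It attaches a hyperbolic ball and an asymptotically hyperbolic end, and removes the corners by Miao's mollification [M1] and several further deformations. It then computes the mass aspect and applies the hyperbolic positive mass theorem of [ACG].

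The shortest route I know through the present literature is to cap $\Sigma_1$ with a fixed ball and smooth the corner. One then quotes a mean curvature bound for fill-ins with $R\ge-\sigma$. That bound carries the difficulty, and it has two proofs without a spin assumption.

- Shi, Wang and Wei [SWW, §2] use a monotone collar of controlled scalar curvature, corner smoothing, and the hyperbolic positive mass theorem.
- Miao [M2, Theorems 3 and 4] takes a product with a small sphere. He then uses the positive scalar curvature extension theorem of [SWW], corner smoothing, and the torus obstruction in dimension at least $n+2$. For $n=6,7$ this is outside the classical range of that obstruction.

Gromov [G, §3.12] simplified the collar of [SWW], and an ordinary differential inequality can replace the parabolic equation (see also [WZ]). The other ingredients remain. Stronger, integral bounds appear in [FHH] and [WW], and in the non-spin case they also rest on the hyperbolic positive mass theorem. Bär's Dirac operator estimate [B] gives Theorem A for spin cobordisms only.

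### What is new

The contribution is the proof in §§2–4. Apart from textbook facts, its only input is the following classical theorem, used in dimension $n$ itself.

**Theorem SY** (Schoen–Yau [SY, Corollary 2]). *If $3\le n\le7$ and $N$ is a closed connected $n$-manifold, then $T^n\#N$ has no metric of positive scalar curvature.*

The theorem is usually stated for orientable $N$. Otherwise apply it to the orientation cover $T^n\#\widetilde N\#T^n$.

Two observations make the proof short.

1. We never control the scalar curvature of the pieces we attach. We control only the quadratic form of the conformal Laplacian. On a cylinder this form involves just one normal derivative of the metric. One explicit interpolation therefore joins any two boundary metrics, and an ordinary cutoff makes the junction smooth.
2. We do not cap $\Sigma_1$, which is the step that forces a negative curvature bound in the proofs above. We attach both boundary spheres to one flat torus with two holes, the second hole wrapped around the first. The large mean curvature on $\Sigma_2$ then compensates for $\Sigma_1$.

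Section 5, which is not needed for Theorem A, treats arbitrary boundaries. It also recovers Bo and Shi's theorem on cobordisms with a minimal boundary. Their two separate three-dimensional results, on quasi-local mass and total mean curvature, are not treated here.

**Credit.** Gluing to a torus summand is the strategy of Miao [M2], in the spirit of Lohkamp's compactification. Changing a boundary metric at the price of large mean curvature is the idea of [SWW]. The form $Q$ below is the one from the boundary Yamabe problem [E]. Logarithmic cutoffs were used for Yamabe-type gluing in [K] and [AB].

## 2. The quadratic form

Put $a=\frac{4(n-1)}{n-2}$, and note that $a>4$. For a compact Riemannian $n$-manifold $Y$ with outward mean curvature $H$, set
$$
Q_Y(u)=\int_Y\big(a|\nabla u|^2+Ru^2\big)+2\int_{\partial Y}Hu^2,\qquad u\in C^\infty(Y).
$$
For a hypersurface $S$ with its induced metric, write $\|u\|_S^2=\int_S u^2$.

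If a manifold is cut into pieces along closed hypersurfaces, its form $Q$ is the sum of the forms of the pieces. Indeed, the two boundary terms along each cut cancel.

We use Theorem SY in the following form:
$$
\text{for every metric on }M=T^n\#N\text{ there is a smooth }u>0\text{ with }Q_M(u)\le0. \tag{1}
$$
To see this, let $u>0$ be a first eigenfunction of $-a\Delta+R$ for the given metric $g$, with eigenvalue $\lambda$. The metric $u^{4/(n-2)}g$ has scalar curvature $\lambda u^{-4/(n-2)}$. Hence $\lambda\le0$, and $Q_M(u)=\lambda\int_M u^2\le0$.

Finally, for a smooth function $v$ on $[0,t]$, Cauchy–Schwarz gives
$$
v(t)^2\le 2v(0)^2+2t\int_0^t v'(s)^2\,ds. \tag{2}
$$

## 3. Two lemmas

**Lemma 1 (the neck).** *Let $\alpha,\beta$ be metrics on a closed $(n-1)$-manifold $\Sigma$, and let $K\ge0$. There is a constant $L=L(\alpha,\beta,K)>0$ with the following property.*

*Let $Y$ be any compact Riemannian $n$-manifold, possibly disconnected, whose boundary contains disjoint copies of $(\Sigma,\alpha)$ and $(\Sigma,\beta)$. Then they can be joined by a cylinder $Z=\Sigma\times[0,\ell]$, attached to the first at $t=0$ and to the second at $t=\ell$, so that the metric of $Y$ extends smoothly over $Z$ and*
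$$
Q_Z(u)\ge K\|u\|^2_{\Sigma\times\{\ell\}}-L\|u\|^2_{\Sigma\times\{0\}}\qquad\text{for all }u\in C^\infty(Z). \tag{3}
$$

*Proof.* Fix a $C^2$-neighbourhood $\mathcal U$ of the line segment from $\alpha$ to $\beta$, so small that its elements are metrics uniformly equivalent to $\alpha$ with uniformly bounded scalar curvature. We give $Z$ a metric $dt^2+\gamma_t$, where $\gamma_t$ is a smooth path in $\mathcal U$ from $\alpha$ to $\beta$.

*Step 1: a sufficient condition for (3).* Let $A=\frac12\partial_t\gamma_t$ and $h=\operatorname{tr}_{\gamma_t}A$. The standard formulas for such a metric are
$$
R=R_{\gamma_t}-2\partial_th-h^2-|A|^2,\qquad \partial_t\,d\mu_{\gamma_t}=h\,d\mu_{\gamma_t}.
$$
The boundary term of $Q_Z(u)$ is
$$
2\Big[\int_\Sigma hu^2\,d\mu_{\gamma_t}\Big]_{t=0}^{t=\ell}=\int_Z\big(2(\partial_th+h^2)u^2+4huu_t\big).
$$
The terms containing $\partial_th$ cancel in $Q_Z(u)$. Since $|\nabla u|^2\ge u_t^2$, we obtain
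$$
Q_Z(u)\ge\int_Z\Big((a-4)u_t^2+(2u_t+hu)^2+\big(R_{\gamma_t}-|A|^2\big)u^2\Big).
$$
Put
$$
D=\int_0^\ell\!\!\int_\Sigma u_t^2\,d\mu_\alpha\,dt,\qquad I(t)=\int_\Sigma u(\cdot,t)^2\,d\mu_\alpha,\qquad w(t)=1+\max_\Sigma|\partial_t\gamma_t|_\alpha^2 .
$$
Dropping the square, we find $c,C>0$, depending only on $\alpha$, $\beta$ and $\mathcal U$, such that
$$
Q_Z(u)-K\|u\|^2_{\Sigma\times\{\ell\}}\ \ge\ cD-C\int_0^\ell w(t)I(t)\,dt-CK\,I(\ell).
$$
By (2), $I(t)\le2I(0)+2tD$. Also $I(0)=\|u\|^2_{\Sigma\times\{0\}}$. Hence (3) holds as soon as
$$
2C\Big(\int_0^\ell t\,w\,dt+K\ell\Big)<c
\qquad\text{and}\qquad
2C\Big(\int_0^\ell w\,dt+K\Big)<L. \tag{4}
$$

*Step 2: the path.* Take
$$
\gamma_t=\alpha+f(t)(\beta-\alpha),\qquad f(t)=\frac{\log(1+t/\ell^2)}{\log(1+1/\ell)} .
$$
The function $f$ increases from $0$ to $1$ on $[0,\ell]$, and $tf'(t)\le1/\log(1+1/\ell)$. Therefore
$$
\int_0^\ell t\,w\,dt\le\frac{\ell^2}{2}+\frac{\max|\beta-\alpha|_\alpha^2}{\log(1+1/\ell)}\longrightarrow0\qquad(\ell\to0).
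$$
Fix $\ell$ so that the first inequality in (4) holds. Then fix $L$ so that the second holds. Neither choice involves $Y$.

*Step 3: smoothness.* Extend the metric of $Y$ slightly beyond $(\Sigma,\alpha)$. In normal coordinates it has the form $dt^2+\alpha_t$ for small $|t|$, where $Y$ is the side $t\le0$ and $\alpha_0=\alpha$. Fix a smooth function $\chi$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Replace $\gamma_t$ by
$$
\gamma_t+\chi(t/\delta)(\alpha_t-\gamma_t).
$$
The metric is now smooth across $t=0$.

We have $\alpha_t-\gamma_t=O(t)$ in $C^2(\Sigma)$. So for small $\delta$ the new path lies in $\mathcal U$, and its $t$-derivative is bounded independently of $\delta$. The path has changed only on $[0,\delta]$, so both integrals in (4) change by $O(\delta)$. Make the same modification at $t=\ell$. For $\delta$ small enough, depending on $Y$, the strict inequalities (4) still hold with the same $L$. ∎

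Let $T^n=\mathbb R^n/(6\mathbb Z)^n$ carry its flat metric, and regard the ball $\{|x|\le 2\}$ as a subset of it.

**Lemma 2 (the flat piece).** *Let $K\ge0$. There are a smoothly embedded closed ball $B\subset\{1<|x|<2\}$ and a constant $L>0$ such that the flat manifold*
$$
V=T^n\setminus\big(\{|x|<1\}\cup\operatorname{int}B\big),
$$
*with boundary spheres $S_1=\{|x|=1\}$ and $S_2=\partial B$, satisfies*
$$
Q_V(u)\ge K\|u\|_{S_1}^2-L\|u\|_{S_2}^2\qquad\text{for all }u\in C^\infty(V). \tag{5}
$$

*Proof.* Choose $\varepsilon\in(0,1)$ with $a/(2\varepsilon)\ge K+2(n-1)$. The closed upper hemisphere of radius $1+\varepsilon/3$ and the closed lower hemisphere of radius $1+2\varepsilon/3$ are disjoint discs in the shell $\{1<|x|<1+\varepsilon\}$. Within the shell, thicken them to disjoint smooth balls and join these by a thin tube. The result is a smooth closed ball $B$ that meets every ray from the origin.

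For $\omega\in S_1$, let $\rho(\omega)\omega$ be the first point of $B$ on the ray through $\omega$. This point lies on $S_2$. The segment joining it to $\omega$ lies in $V$ and has length less than $\varepsilon$. By (2),
$$
u(\omega)^2\le2u\big(\rho(\omega)\omega\big)^2+2\varepsilon\int_1^{\rho(\omega)}|\nabla u|^2(r\omega)\,dr .
$$
Integrate over $\omega\in S_1$. The radial projection $S_2\to S_1$ has Jacobian at most $1$, so the area formula bounds the first term on the right by $2\|u\|_{S_2}^2$. For the second term use $dr\,d\omega\le r^{n-1}dr\,d\omega$. This gives
$$
\|u\|_{S_1}^2\le2\|u\|_{S_2}^2+2\varepsilon\int_V|\nabla u|^2 .
$$
Since $R=0$ on $V$ and $H=-(n-1)$ on $S_1$, inequality (5) follows with $L=a/\varepsilon+2\max_{S_2}|H|$. ∎

## 4. Proof of Theorem A

Choose constants in the following order.

- Put $K_0=2\max|H_1|$.
- Let $K_1=L(\gamma_{\rm round},\gamma_1,K_0)$ be given by Lemma 1, where $\gamma_{\rm round}$ is the metric of the unit sphere $S_1$.
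- Apply Lemma 2 with $K=K_1$. It gives $V$ and a constant, which we call $K_2$.
- Identify $S_2$ with $S^{n-1}$, and let $\beta$ be its induced metric. Let $K_3=L(\gamma_2,\beta,K_2)$ be given by Lemma 1.

Set $\Lambda=(K_3+1)/2$. It depends only on $n$, $\gamma_1$, $\gamma_2$ and $\max|H_1|$.

Suppose that $\Omega$ is an NNSC cobordism with boundary spheres $\Sigma_1,\Sigma_2$ and with $H_2\ge\Lambda$. Discard its closed components, if any. Using Lemma 1, join $S_1$ to $\Sigma_1$ by a neck $Z_1$, and join $\Sigma_2$ to $S_2$ by a neck $Z_2$. This produces a closed connected smooth Riemannian manifold
$$
M=\Omega\cup Z_1\cup V\cup Z_2 .
$$
It contains the domain $T^n\setminus\{|x|<2\}$, so it has the form $T^n\#N$.

For every $u\in C^\infty(M)$ we have
$$
\begin{aligned}
Q_\Omega(u)&\ge(K_3+1)\|u\|^2_{\Sigma_2}-K_0\|u\|^2_{\Sigma_1},\\
Q_{Z_1}(u)&\ge K_0\|u\|^2_{\Sigma_1}-K_1\|u\|^2_{S_1},\\
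Q_V(u)&\ge K_1\|u\|^2_{S_1}-K_2\|u\|^2_{S_2},\\
Q_{Z_2}(u)&\ge K_2\|u\|^2_{S_2}-K_3\|u\|^2_{\Sigma_2}.
\end{aligned} \tag{6}
$$
The first line follows from $R\ge0$ and $H_2\ge\Lambda$. The other three are Lemmas 1 and 2. Adding the four lines gives
$$
Q_M(u)\ge\|u\|_{\Sigma_2}^2 .
$$
Thus $Q_M(u)>0$ for every smooth positive $u$, which contradicts (1). ∎

## 5. Arbitrary boundaries

Only Lemma 2 is specific to spheres, and it has a general substitute.

**Theorem B.** *Let $3\le n\le7$. Let $(\Sigma_1,\gamma_1)$ and $(\Sigma_2,\gamma_2)$ be closed Riemannian $(n-1)$-manifolds, possibly disconnected, with $\Sigma_2\neq\emptyset$. We allow $\Sigma_1=\emptyset$.*

*(i) For each $H_1$ there is $\Lambda>0$, depending only on these two Riemannian manifolds and on $\max|H_1|$, such that there is no NNSC cobordism from $(\Sigma_1,\gamma_1,H_1)$ to $(\Sigma_2,\gamma_2,H_2)$ with $H_2\ge\Lambda$.*

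*(ii) If $H_1\le0$, then $\Lambda$ can be chosen to depend only on $(\Sigma_2,\gamma_2)$.*

The case $\Sigma_1=\emptyset$ is Miao's theorem [M2, Theorem 3]. Part (ii) with $H_1=0$ and $\Sigma_2$ null-cobordant is the last theorem of the introduction of [BS].

*Proof of (i).* If $\Sigma_1\sqcup\Sigma_2$ bounds no compact manifold, there is nothing to prove. Otherwise, by taking connected sums, fix a compact connected manifold $X$ with this boundary and with a $T^n$ summand. Give $X$ any metric.

Let $V\cong X$ be the complement of an open collar of $\Sigma_2$. Write $\partial V=S_1\sqcup S_2$, where $S_i\cong\Sigma_i$. Given $K\ge0$, we show that the collar can be chosen so that (5) holds for some $L$. The argument of §4 then applies, with the metric of $S_1\subset\partial X$ in place of $\gamma_{\rm round}$.

First, the volume $|V|$ can be made arbitrarily small. Finitely many disjoint smooth closed balls in the interior of $X$ cover all but an arbitrarily small volume. Since $X$ is connected, a diffeomorphism equal to the identity near $\partial X$ moves them all into a given collar of $\Sigma_2$. Use the preimage of that collar.

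Next, define
$$
q(u)=\int_V\big(a|\nabla u|^2+Ru^2\big)+\int_{S_1}(2H-K)u^2,\qquad u\in W^{1,2}(V).
$$
If $u$ vanishes on $S_2$, extend it by zero to $X$. We use the trace inequality $\|u\|_{S_1}^2\le\theta\|\nabla u\|_{L^2}^2+C_\theta\|u\|_{L^2}^2$ on $X$ with small $\theta$, and then the Hölder and Sobolev inequalities on $X$. They give
$$
q(u)\ge\|u\|_{W^{1,2}}^2-C\|u\|_{L^2}^2\ge\big(1-C'|V|^{2/n}\big)\|u\|^2_{W^{1,2}},
$$
where $C$ and $C'$ do not depend on the collar. Fix the collar so that $C'|V|^{2/n}<1$. Then $q(u)>0$ for every nonzero $u$ that vanishes on $S_2$.

We claim that, for some integer $j>0$, we have $q(u)+j\|u\|^2_{S_2}\ge0$ for all $u$. If not, there are functions $u_j$ with $\|u_j\|_{L^2(V)}=1$ and $q(u_j)+j\|u_j\|_{S_2}^2<0$. By the trace inequality on $V$, they are bounded in $W^{1,2}(V)$, and hence $\|u_j\|_{S_2}\to0$. A subsequence converges weakly in $W^{1,2}(V)$ and strongly in $L^2(V)$ and $L^2(\partial V)$. Its limit is nonzero, vanishes on $S_2$, and has $q\le0$, a contradiction.

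So (5) holds with $L=j+2\max_{S_2}|H|$. ∎

*Proof of (ii).* Let $\Lambda'$ be the constant constructed in (i) for the pair $\emptyset$ and $\Sigma_2\sqcup\Sigma_2$. The argument of §4 uses the curvature assumptions only through the first line of (6). It therefore shows that no compact Riemannian manifold $\Omega'$, with boundary two copies of $(\Sigma_2,\gamma_2)$, satisfies
$$
Q_{\Omega'}(u)\ge2\Lambda'\|u\|^2_{\partial\Omega'}\qquad\text{for all }u. \tag{7}
$$

Suppose that $\Omega$ is an NNSC cobordism with $H_1\le0$ and $H_2\ge\Lambda'+1$. Discard the components that do not meet $\Sigma_2$, together with their part of $\Sigma_1$. The Poincaré and trace inequalities give $\eta>0$, depending on $\Omega$, such that
$$
a\int_\Omega|\nabla u|^2+2\|u\|_{\Sigma_2}^2\ge\eta\|u\|_{\Sigma_1}^2 .
$$
Hence $Q_\Omega(u)\ge2\Lambda'\|u\|_{\Sigma_2}^2+\eta\|u\|_{\Sigma_1}^2$.

When $\alpha=\beta$ and $K=0$, Lemma 1 holds with any $L>0$. Indeed, $w\equiv1$ in Step 2, so both inequalities in (4) hold for small $\ell$. Join two copies of $\Omega$ along $\Sigma_1$ by such a neck, with $L=\eta$. The resulting manifold satisfies (7), a contradiction. ∎

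**Remark.** The bound $n\le7$ enters only through Theorem SY. Theorems A and B hold, with the same proofs, in every dimension $n\ge3$ in which the conclusion of that theorem holds.
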